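\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{innercond}{Condition}
\newenvironment{Condition}[1]{\renewcommand\theinnercond{#1}\innercond}{\endinnercond}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\title{Relative compactness of Itô integrals without Skorokhod convergence: an exact $M_1$ criterion and identification of all limits}
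\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify the limit points of a sequence of Itô integrals without assuming that the integrands or the integrators converge in any of Skorokhod's topologies. It suffices that the integrators are stochastically bounded with good decompositions and that the integrands are tight in the $S$ topology. The integrators may also carry a part of tight $p$-variation, throughout the Young range. The limit points are exactly the integrals formed on a stretched time scale. For scalar integrators, and for vector integrators with $M_1$ tight coordinates, we show that $M_1$ relative compactness of the integrals is equivalent to an explicit condition on increments. Counterexamples show that the hypotheses are sharp. A special case is a conjecture of Wunderlich, which holds in the product $M_1$ topology and fails in the strong one.
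\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is concerned with the limit points of a sequence of stochastic integrals
\[
I^n:=\int_0^\bullet H^n_{s-}\diff X^n_s ,
\]
and with deciding when this sequence is weakly relatively compact in Skorokhod's $M_1$ topology. Here $X^n$ and $H^n$ are adapted càdlàg processes on $[0,\infty)$, with values in $\R^d$ and $\R^{m\times d}$, on filtered spaces $(\Omega^n,\mathcal F^n,\mathbb F^n,\Pro^n)$ satisfying the usual conditions. Coordinatewise integration corresponds to diagonal $H^n$. For vector-valued paths, $J_1$ and $M_1$ denote the strong topologies, and the coordinatewise version of $M_1$ is called the product $M_1$ topology.

We write $|\cdot|$ for the Euclidean norm, $|z|^*_T:=\sup_{t\le T}|z(t)|$, and $\|z\|_{p,T}$ for the $p$-variation seminorm on $[0,T]$. Let $N^T_\varepsilon(z)$ be the largest number of non-overlapping subintervals of $[0,T]$ over each of which $z$ has an increment of norm at least $\varepsilon$. A sequence $\{Z^n\}$ is \emph{stochastically bounded} if $\{|Z^n|^*_T\}$ is tight for every $T$. It is \emph{$S$-tight} if, in addition, $\{N^T_\varepsilon(Z^n)\}$ is tight for all $T,\varepsilon>0$. This is the tightness criterion for Jakubowski's $S$ topology \cite{Jak97}, and it is implied by $M_1$ tightness of the coordinates.

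\subsection{Earlier results on continuity and compactness of Itô integrals}

The classical theory rests on a uniform control of the integrators. Semimartingales $Y^n$ satisfy the condition UT of \cite{Str,JMP} if, for each $T$, the variables $\int_0^TK\diff Y^n$ form a tight family as $n$ varies and $K$ runs through the elementary predictable processes bounded by one. They have \emph{good decompositions} \cite{SW} if $Y^n=M^n+A^n$, with local martingales $M^n$ starting at zero, such that for all $T,c>0$
\begin{equation}\label{GD}\tag{GD}
\{\|A^n\|_{1,T}\}\text{ is tight}\qquad\text{and}\qquad \limsup_{n\to\infty}\E^n\big[|\Delta M^n_{T\wedge\varrho^n_c}|\big]<\infty ,
\end{equation}
where $\varrho^n_c:=\inf\{t:|M^n|^*_t\ge c\}$. The two conditions agree for stochastically bounded sequences (Lemma~\ref{lem:UT}). Under either of them, Jakubowski, Mémin and Pagès \cite{JMP} and Kurtz and Protter \cite{KP} proved that the integrals converge when the pairs $(H^n,X^n)$ converge in $J_1$. Jakubowski \cite{Jak96} and Søjmark and Wunderlich \cite{SW} treated weaker topologies, assuming that large increments of $H^n$ do not occur immediately before large increments of $X^n$.

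Without that assumption one can only hope for relative compactness. For $J_1$ this goes back to \cite[pp.~1051--1054]{KP}. The work closest to ours is that of Wunderlich \cite[Thm.~2.3]{W}, who considers coordinatewise integrals with $X^n$ satisfying \eqref{GD} and $(H^n,X^n)\Rightarrow(H^0,X^0)$ in $M_1\times M_1$. He assumes, coordinatewise, that
\begin{equation}\label{eq:R12}
\text{(R1)}\quad H^0_{s-}\Delta H^0_s\,|\Delta X^0_s|\ge0\ \text{ for all }s,\qquad
\text{(R2)}\quad\sum_{s\le T}|\Delta H^0_s\Delta X^0_s|<\infty\ \text{ for all }T,
\end{equation}
almost surely. His conclusion is that $\{I^n\}$ is $M_1$ relatively compact, with limit points of the form $\int H^0_{-}\diff X^0+\sum_{s\le\bullet}\xi_s\Delta H^0_s\Delta X^0_s$ for random weights in $[0,1]^d$.

\subsection{What remains open}

This leaves three gaps. First, the conditions \eqref{eq:R12} are sufficient but not necessary, and it is conjectured in \cite{W} that (R1) can be relaxed. General characterisations of $M_1$ tightness, such as \cite[Thm.~12.12.3]{Whitt} or the recent stopping-time criterion of Szymanski and Wunderlich \cite{SzW}, require estimates on $I^n$ itself.

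Second, both $H^n$ and $X^n$ must converge in $M_1$. If they are only $S$-tight, then the integrals are known to be $S$-tight under UT, but their limits have not been identified (see the comparison table in \cite[Sec.~2.1]{W}). New effects appear in this case.

\begin{example}\label{ex:loop}
Let $\theta_n(t):=2\pi\big((n(t-1))^+\wedge1\big)$, $h_n:=\sin\theta_n$ and $x_n:=1-\cos\theta_n$. Both $h_n$ and $x_n$ tend to zero pointwise, and neither has an $M_1$ convergent subsequence. Nevertheless,
\[
\int_0^\bullet h_n\diff x_n=\int_0^{\theta_n(\bullet)}\sin^2v\diff v\;\longrightarrow\;\pi\ind_{[1,\infty)}\qquad\text{in }M_1 .
\]
\end{example}

Third, \eqref{GD} excludes some of the most natural $M_1$ approximations. For instance, it fails for the mollifications of a stable process of index $\alpha\in[1,2)$ (Example~\ref{ex:smooth}).

\subsection{Overview of the main results}

We address all three points. Theorem~\ref{thm:limits} identifies every limit point in the $S$--$S$ case, allows the integrators to have an additional part of tight $p$-variation, and shows that every candidate limit occurs. Theorem~\ref{thm:criterion} gives a necessary and sufficient condition for $M_1$ relative compactness in terms of the values of $H^n$ and the increments of $X^n$ alone. Theorem~\ref{thm:M1} and Corollary~\ref{cor:conj} specialise these results to the setting of \cite{W}, where they remove (R2) and settle the conjecture. Theorem~\ref{thm:sharp} shows that the hypotheses are sharp.

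Our method is to slow time down until $(H^n,X^n)$ is $J_1$ tight, pass to the limit there, and return to the original time scale. Stretching time to gain $J_1$ tightness is an idea of Kurtz \cite{Kurtz}, and it was applied to stochastic integrals in \cite{KP}; see \cite{Cohen} for its link with $M_1$ in singular control. Recording the path followed during a limiting jump is the idea behind the decorated paths of \cite[Ch.~15]{Whitt}, \cite{CF} and \cite{CKM}. The last of these develops a limit theory for Young differential equations driven by such paths. What we add is an adapted stretching under the hypotheses above, the resulting description of the limit set, and the exact criterion.

\section{Limit points and relative compactness}\label{sec:results}

The following is our standing assumption. It asks for no convergence.

\begin{Condition}{A}\label{cond:A}
We have $X^n=Y^n+B^n$, where $H^n,Y^n,B^n$ are adapted, càdlàg and stochastically bounded, the $Y^n$ are semimartingales satisfying \eqref{GD}, and one of the following holds:
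\begin{enumerate}
\item[(A1)] $B^n=0$ and $\{H^n\}$ is $S$-tight;
\item[(A2)] $\{\|B^n\|_{p,T}\}$ and $\{\|H^n\|_{q,T}\}$ are tight for all $T$, for some $p,q\in[1,\infty)$ with $1/p+1/q>1$.
\end{enumerate}
\end{Condition}

The hypotheses of \cite{W} imply (A1). Under (A2), $I^n$ is the sum of an Itô integral and a Young integral. It is the limit of left-point Riemann sums (Lemma~\ref{lem:calc}), so it does not depend on the decomposition, and it is the Itô integral whenever $X^n$ is a semimartingale.

\begin{example}\label{ex:smooth}
Let $X$ be a stable Lévy process of index $\alpha\in[1,2)$ and $H$ any real semimartingale. Put $X^n_t:=\int X_{(t-r)^+}\mu_n(\diff r)$ and $H^n_t:=\int H_{(t-r)^+}\nu_n(\diff r)$, where $\mu_n,\nu_n$ are probability measures on $[0,1/n]$ with smooth densities. The $X^n$ are absolutely continuous, so UT would force their total variations to be tight. This is impossible, as $X$ has infinite variation. On the other hand, $X$ has finite $p$-variation for $p>\alpha$ \cite{BG}, $H$ has finite $q$-variation for $q>2$ \cite{Lep}, and averaging increases neither. Hence (A2) holds with $Y^n=0$.
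\end{example}

\subsection{The $S$--$S$ case}

A \emph{clock} is a continuous, non-decreasing, unbounded function $\gamma:[0,\infty)\to[0,\infty)$ with $\gamma_0=0$. Its inverse and its \emph{windows} are
\[
\tau_s:=\inf\{u:\gamma_u>s\},\qquad W_s:=\gamma^{-1}\{s\}=[\tau_{s-},\tau_s],\qquad\tau_{0-}:=0 .
\]
We say that $\{Z^n\}$ has the \emph{stretched limit} $(\hat Z,\gamma)$ if $\gamma$ is a random clock and there are random clocks $\gamma^n$ such that $(Z^n\circ\gamma^n,\gamma^n)\Rightarrow(\hat Z,\gamma)$ in $J_1$. The path of $\hat Z$ on $W_s$ records the motion of $Z^n$ that collapses onto the instant $s$.

A \emph{model} consists of adapted càdlàg processes $\hat H$ and $\hat X=\hat Y+\hat B$ and an adapted clock $\gamma$ on a filtered space, where $\hat Y$ is a semimartingale. In case (A1) we require $\hat B=0$. In case (A2) we require $\hat B$ and $\hat H$ to have locally finite $p$- and $q$-variation, respectively. Given a model, we set
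\[
\hat I:=\int_0^\bullet\hat H_{u-}\diff\hat X_u,\qquad(H,X,I):=(\hat H,\hat X,\hat I)\circ\tau,\qquad H_{0-}:=0 .
\]
For $a>0$, let $\phi_a(h):=(1-a/|h|)^+h$, with $\phi_a(0):=0$. This map is $1$-Lipschitz and vanishes for $|h|\le a$.

\begin{theorem}\label{thm:limits}
Assume Condition~\ref{cond:A}.
\begin{enumerate}[(i)]
\item Every subsequence of $\{(H^n,X^n,I^n)\}$ has a further subsequence with a stretched limit $(\hat H,\hat X,\hat I,\gamma)$ given by a model.
\item Along it, the finite-dimensional distributions of $(H^n,X^n,I^n,|I^n|^*)$ converge to those of $(H,X,I,|\hat I|^*\circ\tau)$ outside a countable set of times. The process $\hat Y\circ\tau$ is a semimartingale in the time-changed filtration, and
\begin{equation}\label{eq:limit}
I_t=\int_0^tH_{s-}\diff X_s+\lim_{a\downarrow0}\;\sum_{0\le s\le t}\;\int_{\tau_{s-}}^{\tau_s}\phi_a\big(\hat H_{u-}-H_{s-}\big)\diff\hat X_u .
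\end{equation}
Each sum has finitely many non-zero terms, and the limit holds uniformly on compacts in probability (ucp). If the finite-dimensional distributions of $(H^n,X^n)$ converge on a dense set of times to those of a càdlàg pair $(H^0,X^0)$, then $(H,X)$ has the law of $(H^0,X^0)$.
\item Conversely, every model is the stretched limit of a sequence satisfying Condition~\ref{cond:A}.
\end{enumerate}
\end{theorem}

The summands in \eqref{eq:limit} are increments of the process $\int_0^\bullet\phi_a(\hat H_{u-}-H_{\gamma_u-})\diff\hat X_u$. Note that (ii) also gives the limit of the running supremum, which the $S$ topology does not control. The cut-off $\phi_a$ cannot be removed, because the correction need not be the sum of its jumps in any order.

\begin{example}\label{ex:stable}
Let $\beta$ be a Brownian motion and $\gamma$ its local time at zero. Put
\[
\hat H:=|\beta|^{1/5},\qquad\hat X:=\int_0^\bullet\sgn(\beta)|\beta|^{-2/5}\diff\beta,\qquad\text{so that}\qquad\hat I=\int_0^\bullet\sgn(\beta)|\beta|^{-1/5}\diff\beta .
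\]
This is a model with $H=0$, and its non-trivial windows are the excursion intervals of $\beta$. Itô's formula for $\frac54|\beta|^{4/5}$ inside an excursion gives $\Delta I_s=\frac1{10}\int_{W_s}|\beta_u|^{-6/5}\diff u\ge0$. By the occupation times formula,
\[
\sum_{s\le t}\Delta I_s=\frac1{10}\int_0^{\tau_t}|\beta_u|^{-6/5}\diff u=\infty\qquad\text{for all }t>0 .
\]
So Theorem~\ref{thm:limits}(iii) yields a sequence satisfying (A1) whose limiting integrand is zero, while the limit of the integrals has positive, non-summable jumps.
\end{example}

\subsection{An exact criterion for $M_1$ relative compactness}

A \emph{local functional} assigns a number $F(z;J)\ge0$ to each càdlàg path $z$ and compact interval $J\subset[0,\infty)$, in such a way that
\begin{enumerate}
\item[(F1)] $F(z;J)\le F(z;J')$ whenever $J\subseteq J'$;
\item[(F2)] $F(z\circ\gamma;J)=F(z;\gamma(J))$ for every clock $\gamma$;
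\item[(F3)] $|F(z;J)-F(z';J)|\le c_R\sup_J|z-z'|$ whenever $|z|,|z'|\le R$ on $J$, with $c_R$ depending only on $R$.
\end{enumerate}
For $T\ge0$, let $F^T_\delta(z):=\sup\{F(z;[a,b]):0\le a\le T,\ 0\le b-a<\delta\}$. We say that $F$ \emph{vanishes on $[0,T]$} along $\{Z^n\}$ if
\[
\lim_{\delta\downarrow0}\;\limsup_{n\to\infty}\;\Pro^n\big(F^T_\delta(Z^n)>\eta\big)=0\qquad\text{for all }\eta>0 .
\]
The basic examples are the oscillation $\osc(z;J):=\sup_{r,t\in J}|z(t)-z(r)|$ and the $M_1$ modulus
\[
w(z;J):=\sup\big\{\dist\big(z(s),[z(r),z(t)]\big):r\le s\le t\text{ in }J\big\}.
\]

For a pair $(h,x)$ and a unit vector $e\in\R^m$, define the \emph{gain in direction $e$} by
\begin{equation}\label{eq:gain}
G_e(h,x;J):=\sup_{r<t\text{ in }J}\bigg(\sum_{j=1}^d\;\inf_{r\le s<t}\Big[\big(e^\top h(s)\big)_j\,\big(x_j(t)-x_j(r)\big)\Big]\bigg)^{+},
\end{equation}
with $\sup\emptyset:=0$. Set
\[
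G:=\sup_{|e|=1}G_e,\qquad V:=\sup_{|e|=1}\big(G_e\wedge G_{-e}\big).
\]
These are local functionals. For (F2), note that $\gamma([r,t))\supseteq[\gamma_r,\gamma_t)$, with equality when $t$ is the first time at which $\gamma$ takes the value $\gamma_t$.

\begin{Condition}{NR}[No reversal]\label{cond:NR}
Along $\{(H^n,X^n)\}$, the functional $V$ vanishes on $[0,T]$ for every $T$, and $G$ vanishes on $\{0\}$.
\end{Condition}

To interpret this for $m=d=1$, consider intervals on which $H^n$ keeps its sign and stays away from zero, and over which $X^n$ has a sizeable net increment. Call such an interval a gain if the two signs agree, and a loss otherwise. Condition~\ref{cond:NR} says that, asymptotically, a gain and a loss never occur within a short time span, and that neither occurs immediately after time zero.

\begin{theorem}\label{thm:criterion}
Assume Condition~\ref{cond:A}. Suppose that $d=1$, or that each coordinate of $\{X^n\}$ is $M_1$ relatively compact. Then $\{I^n\}$ is weakly relatively compact in $M_1$ if and only if Condition~\ref{cond:NR} holds. In that case, $I^n\Rightarrow I$ in $M_1$ along each subsequence in Theorem~\ref{thm:limits}, with $I$ given by \eqref{eq:limit}.
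\end{theorem}

In Example~\ref{ex:loop} there are no losses, so the theorem applies although neither $h_n$ nor $x_n$ converges in $M_1$. For coordinatewise integrals in the product topology, the case $d=1$ gives an exact criterion under Condition~\ref{cond:A} alone. Table~\ref{tab} compares these results with the earlier ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{lccc}
\hline
&\cite{KP}&\cite{W}&Theorems~\ref{thm:limits} and \ref{thm:criterion}\\
\hline
Integrands&$J_1$ convergent&$M_1$ convergent&$S$-tight\\
Integrators&$J_1$ convergent, (GD)&$M_1$ convergent, (GD)&(GD), or as in (A2)\\
Compactness&in $J_1$&in $M_1$ if (R1), (R2)&in $M_1$ if and only if NR\\
Limits identified&yes&if (R1), (R2)&yes, with a converse\\
\hline
\end{tabular}
\caption{Relative compactness and identification of limits for scalar integrals.}\label{tab}
\end{table}

\subsection{The $M_1$--$M_1$ case}

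When both sequences converge in $M_1$, one may ask for a condition on the limiting pair alone. The following one is optimal.

\begin{Condition}{R}\label{cond:R}
Almost surely, for all $s>0$, the vectors $H^0_{s-}\Delta X^0_s$ and $H^0_s\Delta X^0_s$ lie on a common closed half-line issuing from the origin.
\end{Condition}

\begin{theorem}\label{thm:M1}
Assume Condition~\ref{cond:A}, and let $(H^n,X^n)\Rightarrow(H^0,X^0)$ in $M_1\times M_1$.
\begin{enumerate}[(i)]
\item Every limit in Theorem~\ref{thm:limits} has the form
\begin{equation}\label{eq:weights}
I_t=\int_0^tH_{s-}\diff X_s+\lim_{a\downarrow0}\sum_{0<s\le t}\xi^a_s\,\Delta H_s\Delta X_s ,
\end{equation}
where the scalar weights $\xi^a_s$ vanish if $|\Delta H_s|\le a$ and increase to some $\xi_s\in[0,1]$ as $a\downarrow0$. If $\sum_{s\le t}|\Delta H_s\Delta X_s|<\infty$, the correction equals $\sum_{s\le t}\xi_s\Delta H_s\Delta X_s$.
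\item Under Condition~\ref{cond:R}, $(H^n,X^n,I^n)\Rightarrow(H,X,I)$ in $M_1\times M_1\times M_1$ along each subsequence in Theorem~\ref{thm:limits}. In particular, $\{I^n\}$ is $M_1$ relatively compact.
\item If Condition~\ref{cond:R} fails, there is a sequence satisfying Condition~\ref{cond:A}, with the same $M_1\times M_1$ limit, whose integrals are not $M_1$ relatively compact.
\end{enumerate}
\end{theorem}

The conjecture in \cite[Sec.~2.1]{W} replaces (R1) by the requirement that $|\Delta H^0_s|\le|H^0_{s-}|$ at every jump time of $X^0$ at which $\sgn\Delta H^0_s\ne\sgn H^0_{s-}$. This implies the sign condition below. The conjecture also covers \cite[Prop.~2.4]{W}, whose additional hypothesis implies that, in each coordinate, the local functional
\[
Q(h,x;J):=\sup\big\{|x(t)-x(r)|\wedge|h(u)-h(t-)|:r<t\le u\text{ in }J\big\}
\]
vanishes on every $[0,T]$.

\begin{corollary}\label{cor:conj}
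Let $H^n,X^n$ be $\R^d$-valued and integrated coordinatewise. Suppose that the $X^n$ satisfy \eqref{GD}, that $(H^n,X^n)\Rightarrow(H^0,X^0)$ in the product $M_1$ topology, and that almost surely
\[
H^0_{s-}H^0_s\,|\Delta X^0_s|\ge0\qquad\text{coordinatewise, for all }s>0 .
\]
Then $\{(H^n,X^n,I^n)\}$ is weakly relatively compact in the product $M_1$ topology. Each coordinate of a limit point has the form \eqref{eq:weights}, and $X$ is a semimartingale in the filtration generated by $H$, $X$ and the weights. If, moreover, $Q$ vanishes on every $[0,T]$ in each coordinate, then the whole sequence converges, with $\xi_s=1$ wherever $\Delta H_s\Delta X_s\neq0$.
\end{corollary}

For $d\ge2$, the product topology cannot be replaced by the strong one, even under \eqref{eq:R12}. Indeed, take $h_n=(1,1+\ind_{[1,\infty)})$ and $x_n=(f_n,f_n)$ with $f_n=\ind_{[1,\infty)}+\ind_{[1+1/n,\infty)}$. The integral passes through $(0,0)$, $(1,1)$ and $(2,3)$ within time $1/n$, and these points are not collinear. So the conclusion of \cite[Thm.~2.3]{W} has to be read in the product topology, and Condition~\ref{cond:R} is the correct hypothesis for the strong one.

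\subsection{Sharpness of the hypotheses}

\begin{theorem}\label{thm:sharp}
In {\rm(i)--(iii)}, let $m=d=1$.
\begin{enumerate}[(i)]
\item If the $X^n$ are stochastically bounded semimartingales that fail \eqref{GD}, there are adapted step processes $H^n\to0$ uniformly for which $\{I^n\}$ is not stochastically bounded.
\item If $\{H^n\}$ is stochastically bounded but not $S$-tight, there are adapted step processes $X^n\to0$ uniformly, of total variation at most $4$, for which $\{I^n\}$ is not $M_1$ relatively compact.
\item If $p,q\in[1,\infty)$ and $1/p+1/q\le1$, there are Lipschitz paths $h_n,x_n\to0$ uniformly, bounded in $q$- and $p$-variation respectively, whose integrals are not $M_1$ relatively compact.
\item For $m=1$ and $d=2$, there are two sequences satisfying {\rm(A1)} with the following properties. For every $T\ge0$, each local functional of the pair $(h,x)$ vanishes on $[0,T]$ along both sequences or along neither. The integrals of the first are zero, and those of the second are not $M_1$ relatively compact.
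\end{enumerate}
\end{theorem}

In (i)--(iii), Condition~\ref{cond:NR} holds trivially. Thus, in case (A1), neither the assumption on the integrators nor that on the integrands can be weakened without further restricting the other, and the range in (A2) cannot be enlarged. Part (i) is the familiar reason for imposing UT, and (iii) is a variant of the classical counterexample to Young integration. Part (iv) shows that the alternative in Theorem~\ref{thm:criterion} is unavoidable: without it, no condition of this type characterises compactness. We do not treat Wong--Zakai approximations of a Brownian integrator against a Brownian integrand, which fall outside Condition~\ref{cond:A}.

\section{Proofs}\label{sec:proofs}

We use two classical theorems, together with the integration rules collected in the Appendix.

The first is \cite[Thm.~VI.6.22]{JS}, due to \cite{JMP,KP}. If the $Y^n$ satisfy UT, the $K^n$ are adapted, càdlàg and matrix-valued, and $(K^n,Y^n)\Rightarrow(K,Y)$ in $J_1$, then $Y$ is a semimartingale in the filtration generated by $(K,Y)$, and
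\begin{equation}\label{eq:JMP}
\Big(K^n,Y^n,\int_0^\bullet K^n_{-}\diff Y^n\Big)\Rightarrow\Big(K,Y,\int_0^\bullet K_{-}\diff Y\Big)\qquad\text{in }J_1 .
\end{equation}

The second is \cite[Thm.~12.5.1 and Sec.~12.9]{Whitt}. We have $z_n\to z$ in $M_1$ if and only if $z_n(t)\to z(t)$ at $t=0$ and at all continuity points of $z$, and
\begin{equation}\label{eq:whitt}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}w^T_\delta(z_n)=0\qquad\text{for all }T .
\end{equation}
In that case also $\lim_{\delta\downarrow0}\limsup_n\osc^0_\delta(z_n)=0$.

Relative compactness holds for a sequence as soon as every subsequence has a further subsequence for which it holds. The same is true of the vanishing of a local functional, because $F^T_\delta$ is monotone in $\delta$. We call this the subsequence principle. Together with \eqref{eq:whitt} and Skorokhod's representation theorem, it shows that along any $M_1$ relatively compact sequence, $w$ vanishes on every $[0,T]$ and $\osc$ vanishes on $\{0\}$.

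\subsection{Compactness in stretched time}

\begin{lemma}\label{lem:stretch}
Let $\{Z^n\}$ be an $S$-tight sequence of adapted càdlàg processes. There are $1$-Lipschitz clocks $\gamma^n$, with $u-2\le\gamma^n_u\le u$ and with each $\gamma^n_u$ a stopping time, such that $\{Z^n\circ\gamma^n\}$ is $J_1$ tight.
\end{lemma}

\begin{proof}
We suppress $n$. For $k\ge1$, let $\sigma_{k,0}:=0$ and
\[
\sigma_{k,j+1}:=\inf\{t>\sigma_{k,j}:|Z_t-Z_{\sigma_{k,j}}|>2^{-k}\}.
\]
We insert a pause at each of these stopping times by setting
\[
\tau_t:=t+\sum_{k\ge1}\sum_{j\ge0}2^{-k-j}\ind_{\{\sigma_{k,j}\le t\}},\qquad\gamma_u:=\inf\{t\ge0:\tau_t\ge u\}.
\]
The process $\tau_t-t$ is adapted, right-continuous, non-decreasing and at most $2$. Hence $\gamma$ is a $1$-Lipschitz clock with the stated bounds, and $\{\gamma_u\le t\}=\{\tau_t\ge u\}\in\mathcal F_t$.

Fix $k$ and put $u_j:=\tau_{\sigma_{k,j}-}$, so that $u_0=0$ and $u_{j+1}\ge u_j+2^{-k-j}$. For $u\in[u_j,u_{j+1})$ we have $\gamma_u\in[\sigma_{k,j},\sigma_{k,j+1})$. So $Z\circ\gamma$ oscillates by at most $2^{1-k}$ on $[u_j,u_{j+1})$. On the event $\{N^U_{2^{-k}}(Z)\le l\}$, we have $u_{l+1}\ge\sigma_{k,l+1}>U$. On this event, therefore, $[0,U]$ is covered by consecutive half-open intervals of length at least $2^{-k-l}$, on each of which $Z\circ\gamma$ oscillates by at most $2^{1-k}$. Since also $|Z\circ\gamma|^*_U\le|Z|^*_U$, the $J_1$ tightness criterion \cite[Thm.~VI.3.21]{JS} applies.
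\end{proof}

\begin{proposition}\label{prop:compact}
Part {\rm(i)} of Theorem~\ref{thm:limits} holds.
\end{proposition}

\begin{proof}
The processes $Z^n_t:=(H^n_t,Y^n_t,B^n_t,t)$ are $S$-tight. For $Y^n$ this is Lemma~\ref{lem:UT}(b), and under (A2) we use $N^T_\varepsilon(z)\le\varepsilon^{-p}\|z\|^p_{p,T}$ and its analogue for $q$. Take the clocks from Lemma~\ref{lem:stretch}, and let a hat denote composition with $\gamma^n$. Along a subsequence,
\[
\hat Z^n=(\hat H^n,\hat Y^n,\hat B^n,\gamma^n)\Rightarrow\hat Z=(\hat H,\hat Y,\hat B,\gamma)\qquad\text{in }J_1 .
\]
The limit $\gamma$ is a clock, since it inherits the bounds in Lemma~\ref{lem:stretch}.

In the filtrations $(\mathcal F^n_{\gamma^n_u})$, the $\hat Y^n$ satisfy UT by Lemma~\ref{lem:UT}, and Lemma~\ref{lem:calc}(c) gives
\[
\hat I^n=L^n+\int_0^\bullet\hat H^n_{-}\diff\hat B^n,\qquad L^n:=\int_0^\bullet\hat H^n_{-}\diff\hat Y^n .
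\]
Apply \eqref{eq:JMP} to the matrix obtained from $\hat H^n$ by appending $(\hat B^n)^\top$ and $(\gamma^n,0,\dots,0)$ as extra rows. It follows that $\hat Y$ is a semimartingale in the filtration generated by $\hat Z$, and that $(\hat Z^n,L^n)\Rightarrow(\hat Z,L)$ in $J_1$ with $L=\int\hat H_-\diff\hat Y$. This completes the proof under (A1).

Under (A2), the variables $\Lambda^n:=(\|\hat H^n\|_{q,U}+\|\hat B^n\|_{p,U})_{U\in\N}$ are tight in $\R^\N$. Pass to a subsequence along which $(\hat Z^n,L^n,\Lambda^n)$ converges in law, and use Skorokhod's representation. Almost surely, there are increasing homeomorphisms $\lambda_n$ of $[0,\infty)$ tending to the identity such that $(\hat Z^n,L^n)\circ\lambda_n\to(\hat Z,L)$ locally uniformly. Moreover, the variations of $\hat H^n\circ\lambda_n$ and $\hat B^n\circ\lambda_n$ on each compact interval are bounded in $n$. Hence $\hat H$ and $\hat B$ have locally finite $q$- and $p$-variation. By Lemma~\ref{lem:young}(c), the Young integrals, composed with $\lambda_n$, converge locally uniformly to $\int\hat H_-\diff\hat B$. Thus $(\hat H^n,\hat X^n,\hat I^n,\gamma^n)\Rightarrow(\hat H,\hat X,\hat I,\gamma)$ in $J_1$.
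\end{proof}

\subsection{Returning to the original time scale}

Let $\hat z$ be càdlàg, let $\gamma$ be a clock, and put $z:=\hat z\circ\tau$. As $\tau$ is strictly increasing, $z(s-)$ is the left limit of $\hat z$ at $\tau_{s-}$ for $s>0$. The \emph{profile} of $\hat z$ at $s\ge0$ is the càdlàg path
\[
\hat z^{[s]}(u):=\begin{cases}z(s-),&0\le u<\tau_{s-},\\ \hat z(u),&u\in W_s,\\ z(s),&u>\tau_s.\end{cases}
\]
Say that $[a,b]$ \emph{surrounds} $W_s$ if $b>\tau_s$ and either $a<\tau_{s-}$ or $a=s=0$. For a local functional $F$, the value $F(\hat z^{[s]};[a,b])$ is the same for all such intervals, by (F2). We denote it by $F(\hat z^{[s]})$.

We call $\hat z$ \emph{straight} if $\hat z^{[0]}$ is constant and $w(\hat z^{[s]})=0$ for all $s$. For $s>0$, the latter means that $\hat z^{[s]}=z(s-)+\zeta\,\Delta z(s)$ for a non-decreasing càdlàg function $\zeta$ going from $0$ to $1$. By separation of a point from a segment, it also means that $e^\top\hat z^{[s]}$ is monotone for all $e$ in a dense set of unit vectors.

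\begin{lemma}\label{lem:zoom}
Let $\gamma_n,\gamma$ be clocks and suppose $(z_n\circ\gamma_n,\gamma_n)\to(\hat z,\gamma)$ in $J_1$. For a local functional $F$ and $T\ge0$, put $\Phi:=\sup_{s\le T}F(\hat z^{[s]})$. Then
\[
\liminf_{n\to\infty}F^T_\delta(z_n)\ge\Phi\quad\text{for all }\delta>0,\qquad\lim_{\delta\downarrow0}\limsup_{n\to\infty}F^T_\delta(z_n)\le\Phi .
\]
If $\hat z^{[s]}$ is constant, then $z_n(s_n)\to z(s)$ whenever $s_n\to s$.
\end{lemma}

\begin{proof}
After composing the $\gamma_n$ with homeomorphisms, we may assume that the convergence is locally uniform. Let $[a,b]$ surround $W_s$, and put $J_n:=\gamma_n([a,b])$. Since $\gamma(b)>s$, and $\gamma(a)<s$ unless $s=0$, some open neighbourhood $O_s$ of $s$ in $[0,\infty)$ lies in $J_n$ for all large $n$. By (F2) and (F3),
\[
F(z_n;J_n)=F(z_n\circ\gamma_n;[a,b])\to F(\hat z;[a,b]).
\]
As $[a,b]$ shrinks to $W_s$, both $\gamma(b)-\gamma(a)$ and $\sup_{[a,b]}|\hat z-\hat z^{[s]}|$ tend to zero. Hence $F(\hat z;[a,b])\to F(\hat z^{[s]})$.

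If $s\le T$ and $\gamma(b)-\gamma(a)<\delta$, then $F^T_\delta(z_n)\ge F(z_n;J_n)$ for large $n$. This proves the first inequality.

For the second, fix $\varepsilon>0$. For each $s\le T$, choose $[a,b]$ with $F(\hat z;[a,b])<\Phi+\varepsilon$. Finitely many of the resulting $O_s$ cover $[0,T]$. For small $\delta$, each interval of length less than $\delta$ starting in $[0,T]$ lies in one of them. By (F1), $F^T_\delta(z_n)\le\Phi+\varepsilon$ for large $n$.

The last claim holds because, for large $n$, $z_n(s_n)$ is a value of $z_n\circ\gamma_n$ on $[a,b]$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\{Z^n\}$ have the stretched limit $(\hat Z,\gamma)$, and put $Z:=\hat Z\circ\tau$.
\begin{enumerate}[(a)]
\item The finite-dimensional distributions of $Z^n$ converge to those of $Z$ outside a countable set. If they converge on a dense set to those of a càdlàg process $Z^0$, then $Z$ has the law of $Z^0$.
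\item A local functional $F$ vanishes on $[0,T]$ along $\{Z^n\}$ if and only if, almost surely, $F(\hat Z^{[s]})=0$ for all $s\le T$.
\item $\{Z^n\}$ is $M_1$ relatively compact if and only if $\hat Z$ is almost surely straight, and then $Z^n\Rightarrow Z$ in $M_1$. If several subvectors of $\hat Z$ are almost surely straight, the corresponding $M_1$ convergences hold jointly.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair $(Z^n\circ\gamma^n,\gamma^n)$ determines $Z^n$. By Skorokhod's representation, we may therefore assume that Lemma~\ref{lem:zoom} applies almost surely.

(a) Exclude $0$ and the countably many times at which $(Z,\tau)$ jumps with positive probability. At any other time $t$, the profile is almost surely constant, so $Z^n_t\to Z_t$ and, more precisely,
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\sup_{|r-t|\le\delta}|Z^n_r-Z_t|=0\qquad\text{almost surely.}
\]
Approximating finitely many such $t$ from the right by times in the dense set shows that $Z$ and $Z^0$ have the same finite-dimensional distributions at these $t$. Hence they have the same law.

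(b) Let $\Phi:=\sup_{s\le T}F(\hat Z^{[s]})$. By Lemma~\ref{lem:zoom} and Fatou's lemma,
\[
\Pro(\Phi>\eta)\le\lim_{\delta\downarrow0}\limsup_{n\to\infty}\Pro\big(F^T_\delta(Z^n)>\eta\big)\le\Pro(\Phi\ge\eta).
\]

(c) If $\{Z^n\}$ is relatively compact, then $\hat Z$ is straight by (b), applied to $w$ and to $\osc$. Conversely, let $\hat Z$ be straight. Its profile is then constant at $0$ and at each continuity point of $Z$. Lemma~\ref{lem:zoom} gives pointwise convergence at these times, as well as \eqref{eq:whitt}. So $Z^n\to Z$ in $M_1$ almost surely, and the same argument applies to each straight subvector.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limits}}

Part (i) is Proposition~\ref{prop:compact}.

(ii) The running supremum commutes with composition with a clock and preserves locally uniform convergence. So $(H^n,X^n,I^n,|I^n|^*)$ has the stretched limit $(\hat H,\hat X,\hat I,|\hat I|^*,\gamma)$, and the statements on finite-dimensional distributions follow from Lemma~\ref{lem:transfer}(a).

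Each $\tau_t$ is a finite stopping time, and $\inf\{t:\tau_t\ge u\}=\gamma_u$. By Lemma~\ref{lem:calc}(c) with $\rho=\tau$, the process $\hat Y\circ\tau$ is a semimartingale and $\int_0^tH_{s-}\diff X_s=\int_0^{\tau_t}H_{\gamma_u-}\diff\hat X_u$. Consequently,
\[
I_t-\int_0^tH_{s-}\diff X_s=\int_0^{\tau_t}D_u\diff\hat X_u,\qquad D_u:=\hat H_{u-}-H_{\gamma_u-}.
\]
Since $\phi_a$ is $1$-Lipschitz and $|\phi_a(D)-D|\le a$, Lemma~\ref{lem:calc}(a) gives $\int\phi_a(D)\diff\hat X\to\int D\diff\hat X$ ucp as $a\downarrow0$.

Now fix $a$, $t$ and a sample point. Choose $0=u_0<\dots<u_k=\tau_t$ such that $\hat H$ oscillates by less than $a$ on each $[u_i,u_{i+1})$. If $s\le t$ and $W_s$ contains no $u_i$, then $W_s$ lies in some $(u_i,u_{i+1})$, and so $|D|\le a$ on $W_s$. Also, $D$ vanishes at $\tau_{s-}$ for every $s>0$. Hence, on $(0,\tau_t]$, the integrand $\phi_a(D)$ vanishes outside finitely many of the intervals $(\tau_{s-},\tau_s]$. By rule (L2) of Lemma~\ref{lem:calc}(b), $\int_0^{\tau_t}\phi_a(D)\diff\hat X$ equals the sum in \eqref{eq:limit}.

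(iii) Given a model, put $\gamma^n_u:=\gamma_u+u/n$. Its inverse $\tau^n$ is a clock consisting of stopping times, and $\tau^n\le\tau$. Define
\[
(H^n,Y^n,B^n):=(\hat H,\hat Y,\hat B)\circ\tau^n
\]
in the time-changed filtration. The suprema, variations and oscillation numbers of these processes on $[0,T]$ are bounded by those of the model on $[0,\tau_T]$. The $Y^n$ satisfy \eqref{GD} by Lemma~\ref{lem:UT}(a) and (c). So Condition~\ref{cond:A} holds. By Lemma~\ref{lem:calc}(c), $I^n=\hat I\circ\tau^n$. Therefore $(H^n,X^n,I^n)\circ\gamma^n=(\hat H,\hat X,\hat I)$ for every $n$, while $\gamma^n\to\gamma$ locally uniformly.\qed

\subsection{Proof of Theorem~\ref{thm:criterion}}

Consider an integral $\int f(\hat H_-)\diff\hat X$ with $f$ Lipschitz. Rules (L1) and (L2) of Lemma~\ref{lem:calc}(b) remain valid when $\hat H$, $\hat X$ and the integral are replaced by their profiles at $s$. Indeed, the profiles agree with the original paths on $W_s$, left limits included, and are constant on either side of it. A jump at $\tau_{s-}$ is covered by the jump formula in Lemma~\ref{lem:calc}(a). The same applies with $\hat I$ as the integrator. These rules hold outside a single null set, for all $s$ at once.

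\begin{proposition}\label{prop:gain}
Consider a model in which $d=1$ or each coordinate of $\hat X$ is almost surely straight. Fix a unit vector $e$. Almost surely, for all $s\ge0$,
\[
G_e\big(\hat H^{[s]},\hat X^{[s]}\big)=0\quad\Longleftrightarrow\quad e^\top\hat I^{[s]}\text{ is non-increasing.}
\]
\end{proposition}

\begin{proof}
Write $k$, $x$ and $y$ for the profiles at $s$ of $K:=e^\top\hat H$, $\hat X$ and $e^\top\hat I$. Let $g(r,t)$ denote the sum in \eqref{eq:gain}, so that $G_e=0$ means $g\le0$.

\emph{Straight coordinates.} Each $x_j$ is monotone, so (L1) gives $y(t)-y(r)=\sum_j\int_{(r,t]}k_j(u-)\diff x_j(u)$. Hence
\[
g(r,t)\le y(t)-y(r)\le g(r,t)+\sup_{u,v\in[r,t)}|k(u)-k(v)|\;\sum_j|x_j(t)-x_j(r)| .
\]
If $y$ is non-increasing, the left inequality gives $g\le0$. Conversely, let $g\le0$. Split $[r,t)$ into finitely many half-open intervals on which $k$ oscillates by at most $\varepsilon$, and add up the right inequalities. By monotonicity of the $x_j$, we get $y(t)-y(r)\le\varepsilon\sum_j|x_j(t)-x_j(r)|$. Now let $\varepsilon\downarrow0$.

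\emph{The case $d=1$.} Here $x$ may have infinite variation. By Lemma~\ref{lem:calc}(a), there is a sequence $a\downarrow0$ along which $\int\phi_a(K_-)\diff\hat X\to e^\top\hat I$ locally uniformly, almost surely. Let $y^a$ be the profile of this integral.

Suppose $g\le0$. Split $[0,\tau_s+1)$ into finitely many intervals $[t_i,t_{i+1})$ on which $k$ oscillates by less than $a/2$. On each of them, at least one of three cases occurs.
\begin{itemize}
\item $|k|\le a$ throughout. Then $y^a$ is constant on $[t_i,t_{i+1}]$ by (L2).
\item $k\ge a/2$ throughout. Then $g\le0$ forces $x$ to be non-increasing on $[t_i,t_{i+1}]$, and so is $y^a$ by (L1).
\item $k\le-a/2$ throughout. Then $x$ is non-decreasing on $[t_i,t_{i+1}]$, and again $y^a$ is non-increasing there.
\end{itemize}
So $y^a$ is non-increasing, and hence so is its limit $y$.

For the converse, we recover $x$ from $y$. For rational $a>0$, let $\psi_a(v):=v/(v^2\vee a^2)$. Both $\psi_a(v)$ and $v\psi_a(v)$ are Lipschitz in $v$, and the latter equals $1$ for $|v|\ge a$. By associativity,
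\[
L^a:=\int_0^\bullet\psi_a(K_-)\diff(e^\top\hat I)=\hat X-\hat X_0+\int_0^\bullet\big(K_-\psi_a(K_-)-1\big)\diff\hat X .
\]
Suppose that $y$ is non-increasing and $g(r,t)>0$ for some $r<t$. Then there are a sign $\epsilon$ and a rational $a>0$ such that $\epsilon k\ge a$ on $[r,t)$ and $\epsilon(x(t)-x(r))>0$. Let $\ell$ be the profile of $L^a$. Rule (L1), applied to the first expression for $L^a$, gives $\epsilon(\ell(t)-\ell(r))\le0$. Rule (L2), applied to the second, gives $\ell(t)-\ell(r)=x(t)-x(r)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By the subsequence principle and Theorem~\ref{thm:limits}(i), we may assume that the whole sequence has a stretched limit given by a model. If the coordinates of $X^n$ are $M_1$ relatively compact, then those of $\hat X$ are straight by Lemma~\ref{lem:transfer}(c). So Proposition~\ref{prop:gain} applies, simultaneously for all $e$ in a countable, dense, symmetric set $E$ of unit vectors.

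Since $G_e$ is continuous in $e$, the suprema defining $G$ and $V$ may be taken over $E$. Thus, almost surely, $G(\hat H^{[0]},\hat X^{[0]})=0$ if and only if $\hat I^{[0]}$ is constant. Likewise, almost surely, for all $s$,
\[
V\big(\hat H^{[s]},\hat X^{[s]}\big)=0\iff e^\top\hat I^{[s]}\text{ is monotone for all }e\in E\iff w\big(\hat I^{[s]}\big)=0 .
\]
By Lemma~\ref{lem:transfer}(b), Condition~\ref{cond:NR} is therefore equivalent to $\hat I$ being almost surely straight. Lemma~\ref{lem:transfer}(c) completes the proof.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:M1} and Corollary~\ref{cor:conj}}

\begin{proof}[Proof of Theorem~\ref{thm:M1}]
By Lemma~\ref{lem:transfer}, $(H,X)$ has the law of $(H^0,X^0)$, and both $\hat H$ and $\hat X$ are straight. In particular, $\hat X$ is constant on $W_0$, so this window contributes nothing. For $s>0$, write
\[
\hat H^{[s]}=H_{s-}+\zeta_s\,\Delta H_s,\qquad\hat X^{[s]}=X_{s-}+\chi_s\,\Delta X_s,
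\]
with $\zeta_s,\chi_s$ non-decreasing from $0$ to $1$.

(i) By (L1), the summand at $s$ in \eqref{eq:limit} equals $\xi^a_s\Delta H_s\Delta X_s$, where
\begin{equation}\label{eq:xi}
\xi^a_s:=\int\Big(\zeta_s(u-)-\frac a{|\Delta H_s|}\Big)^+\diff\chi_s(u)\;\uparrow\;\xi_s:=\int\zeta_s(u-)\diff\chi_s(u)\in[0,1].
\end{equation}
We set the weights to zero when $\Delta H_s\Delta X_s=0$. The last assertion of (i) follows by dominated convergence.

(ii) Again by (L1),
\[
\diff\hat I^{[s]}(u)=\Big(\big(1-\zeta_s(u-)\big)H_{s-}\Delta X_s+\zeta_s(u-)H_s\Delta X_s\Big)\diff\chi_s(u).
\]
Under Condition~\ref{cond:R}, the bracket stays on a fixed half-line. So $\hat I$ is straight, and Lemma~\ref{lem:transfer}(c) applies.

(iii) Take a limit $(H,X)$ from Theorem~\ref{thm:limits}, with its filtration. The jumps of $X$ are exhausted by stopping times. So there is a stopping time $0<\sigma\le T$, for some constant $T$, such that with positive probability
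\[
v:=H_{\sigma-}\Delta X_\sigma\qquad\text{and}\qquad v':=H_\sigma\Delta X_\sigma
\]
are not on a common half-line. Equivalently, $v\notin[0,v+v']$. Put
\[
\tilde H^n:=H,\qquad\tilde X^n:=X-\tfrac12\Delta X_\sigma\ind_{[\sigma,\sigma+1/n)} .
\]
This sequence satisfies Condition~\ref{cond:A}, and $\tilde X^n\to X$ in $M_1$ almost surely. The integral $\tilde I^n$ jumps by $v/2$ at $\sigma$, and its increment over $(\sigma,\sigma+1/n]$ tends to $v'/2$. Hence
\[
\liminf_{n\to\infty}w^T_\delta(\tilde I^n)\ge\tfrac12\dist\big(v,[0,v+v']\big)\qquad\text{for every }\delta>0 .
\]
So $w$ does not vanish on $[0,T]$, and $\{\tilde I^n\}$ is not relatively compact.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Case (A1) holds for the diagonal matrices formed from $H^n$. Take a stretched limit from Theorem~\ref{thm:limits}, and apply the proof of Theorem~\ref{thm:M1}(i),(ii) to each coordinate. In dimension one, Condition~\ref{cond:R} is exactly the assumed sign condition. So all coordinates of $(\hat H,\hat X,\hat I)$ are straight, and they converge jointly by Lemma~\ref{lem:transfer}(c).

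The process $X$ is a semimartingale in the time-changed filtration of the model. The process $H$ and the weights are adapted to this filtration, the latter because $\Delta I_s=H_{s-}\Delta X_s+\xi_s\Delta H_s\Delta X_s$. By Stricker's theorem, $X$ remains a semimartingale in any subfiltration to which it is adapted.

If $Q$ vanishes, then it is zero on all profiles, by Lemma~\ref{lem:transfer}(b). Where $\Delta H_s\Delta X_s\ne0$, this says that $\chi_s(u)>0$ implies $\zeta_s(u-)=1$. By \eqref{eq:xi}, we get $\xi^a_s=(1-a/|\Delta H_s|)^+$ and $\xi_s=1$. The law of $(H,X,I)$ is then determined by that of $(H^0,X^0)$, so the whole sequence converges.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

(i) By Lemma~\ref{lem:UT}(a), UT fails. So there are $T,\kappa>0$, indices $n_k\uparrow\infty$ and elementary predictable processes $|K^k|\le1$ such that $|\int_0^TK^k\diff X^{n_k}|>k^2$ with probability at least $\kappa$. Let $H^{n_k}$ be the right-continuous version of $K^k/k$, and let $H^n:=0$ for the other $n$.

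(ii) If $|z|^*_T\le R$, then each increment of size $\varepsilon$ crosses one of finitely many intervals that depend only on $R$ and $\varepsilon$. Hence there are $T>0$ and $a<b$ such that the number of upcrossings of $[a,b]$ by $H^n$ during $[0,T]$ is not tight. Define successive stopping times $\alpha_1<\beta_1<\alpha_2<\cdots$ at which $H^n$ enters $(-\infty,a)$ and $(b,\infty)$ in turn. Then $H^n_{\alpha_i}\le a$ and $H^n_{\beta_i}\ge b$. There are $\kappa>0$ and $n_k\uparrow\infty$ such that, for $n=n_k$, we have $\beta_{2k^2}\le T$ with probability at least $\kappa$.

Fix $n=n_k$, and split the first $2k^2$ upcrossings into $k$ consecutive blocks of $2k$. (A similar count of blocks appears in \cite{SzW}.) On $\{\beta_{2k^2}\le T\}$, at least half of the blocks last no longer than $2T/k$. So there is a deterministic block which, with probability at least $\kappa/2$, ends by time $T$ and lasts no longer than $2T/k$. Relabel its stopping times as $\alpha_1,\dots,\beta_{2k}$. By right-continuity, we can choose $\delta\in(0,1/k)$ so that, with probability at least $\kappa/4$, we have in addition
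\[
H^n_{(\beta_i+\delta)-}-H^n_{(\alpha_i+\delta)-}\ge\frac{b-a}2\qquad\text{for all }i\le2k .
\]
Define
\[
X^n:=-\frac1k\sum_{i=1}^k\ind_{[\alpha_i+\delta,\,\beta_i+\delta)}+\frac1k\sum_{i=k+1}^{2k}\ind_{[\alpha_i+\delta,\,\beta_i+\delta)} ,
\]
and let $X^n:=0$ for $n$ outside the subsequence. Then $|X^{n_k}|\le1/k$, and the total variation is at most $4$. On the above event, $I^{n_k}$ rises by at least $(b-a)/2$ between $\alpha_1$ and $\beta_k+\delta$, and then falls by at least as much by time $\beta_{2k}+\delta$. All of this takes less than $(2T+1)/k$ units of time. So $w$ does not vanish on $[0,T]$ along $\{I^n\}$.

(iii) Let $\theta_n(t):=2\pi n(1-n|t-1|)^+$, $h_n:=n^{-1/q}\cos\theta_n$ and $x_n:=n^{-1/p}\sin\theta_n$. The path $\sin\theta_n$ has total variation $8n$ and oscillation $2$. Hence $\|x_n\|^p_{p,T}\le2^{p+2}$, and likewise $\|h_n\|^q_{q,T}\le2^{q+2}$. The integral
\[
\int_0^\bullet h_n\diff x_n=n^{-1/p-1/q}\Big(\frac{\theta_n}2+\frac{\sin2\theta_n}4\Big)
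\]
is zero at the times $1\pm1/n$ and at least $\pi$ at time $1$. This violates \eqref{eq:whitt} along every subsequence.

(iv) Let $\gamma_u:=(u\wedge1)+(u-2)^+$, whose only non-trivial window is $W_1=[1,2]$. Let $\ell_u:=(u-1)^+\wedge1$, and let $\beta$ be a Brownian motion. For $v=\ell$ and for $v=\ell^2$, define a model by
\[
M:=\beta\circ v,\qquad\hat H:=(M,\,1),\qquad\hat X:=\Big(M,\,\frac{\ell-M^2}2\Big)^{\!\top}.
\]
Itô's formula gives $\hat I=(\ell-v)/2$. This is zero in the first model, and it is not straight in the second. The sequences constructed in the proof of Theorem~\ref{thm:limits}(iii) therefore have the stated integrals, by Lemma~\ref{lem:transfer}(c).

In both models, the support of the law of $M$ in the uniform norm is the set of all continuous paths that vanish on $[0,1]$ and are constant on $[2,\infty)$. The pair $(\hat H,\hat X)$ has at most three distinct profiles, for $s<1$, $s=1$ and $s>1$. By (F3), the value of a local functional on each of them is a continuous function of $M$, and this function is the same in both models. So it is almost surely zero in one model if and only if it is in the other. Lemma~\ref{lem:transfer}(b) concludes the proof.\qed

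\appendix
\section{Appendix}

We record the standard facts on integration that were used above.

\begin{lemma}\label{lem:UT}
Let $\{Y^n\}$ be a stochastically bounded sequence of semimartingales.
\begin{enumerate}[(a)]
\item \eqref{GD} holds if and only if UT holds.
\item UT implies $S$-tightness.
\item Let $(\rho^n_t)_{t\ge0}$ be right-continuous, non-decreasing families of finite stopping times, with $\{\rho^n_T\}$ tight for each $T$. If the $Y^n$ satisfy UT, then the $Y^n\circ\rho^n$ are semimartingales satisfying UT in the time-changed filtrations.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Under \eqref{GD}, $\{M^n\}$ is stochastically bounded, and $\E^n|M^n|^*_{T\wedge\varrho^n_c}$ is bounded for large $n$. Davis' inequalities bound $\E^n|\int_0^{T\wedge\varrho^n_c}K\diff M^n|$ uniformly over $|K|\le1$ and large $n$. Letting $c\to\infty$ gives UT. Conversely, under UT, the sum of the large jumps and the first characteristic have tight total variation \cite[Thm.~VI.6.15]{JS}. The rest of $Y^n-Y^n_0$ is a local martingale with uniformly bounded jumps. See also \cite[App.~C]{SW}.

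(b) This is due to Stricker \cite{Str}; see \cite[Thm.~4.1]{Jak97}.

(c) By approximation, UT extends to all predictable integrands bounded by one. An elementary integral against $Y^n\circ\rho^n$ on $[0,T]$ is an integral of such a process against $Y^n$ on $[0,\rho^n_T]$. The semimartingale property follows from the Bichteler--Dellacherie theorem.
\end{proof}

The next lemma is the form of Young's integral that we need; compare \cite{FZ}.

\begin{lemma}\label{lem:young}
Let $1/p+1/q>1$. For $k$ of finite $q$-variation and càdlàg $b$ of finite $p$-variation on $[0,T]$, there is a bilinear integral $\int_{(r,t]}k\diff b$ with the following properties.
\begin{enumerate}[(a)]
\item It agrees with the Stieltjes integral when $b$ is a step function or $k$ is a left-continuous step function, and it is invariant under increasing homeomorphisms of time. The path $\int_0^\bullet k\diff b$ is càdlàg, has jumps $k\Delta b$, and has finite $p$-variation.
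\item If $k_j\to k$ pointwise, with $|k_j|^*_T+\|k_j\|_{q,T}$ bounded, then $\int k_j\diff b\to\int k\diff b$ uniformly.
\item If $k_j\to k$ and $b_j\to b$ uniformly, with bounded $q$- and $p$-variations respectively, then $\int k_j\diff b_j\to\int k\diff b$ uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
For a step function $b$, define the integral as $\sum_{r<u\le t}k(u)\Delta b(u)$. The Love--Young inequality \cite{Young} gives
\begin{equation}\label{eq:LY}
\Big|\int_{(r,t]}k\diff b\Big|\le c_{p,q}\big(|k|^*_T+\|k\|_{q,T}\big)\,\|b\|_{p,[r,t]} .
\end{equation}
Choose $p'>p$ and $q'>q$ with $1/p'+1/q'>1$. We have
\[
\|f\|_{p',T}\le(2|f|^*_T)^{1-p/p'}\|f\|_{p,T}^{p/p'},
\]
so uniform convergence with bounded $p$-variation implies convergence in $p'$-variation, and similarly for $q$. A càdlàg $b$ is the uniform limit of step functions obtained by sampling it, and these have no larger $p$-variation. Hence \eqref{eq:LY} for $(p',q)$ extends the integral to $b$ by continuity, and \eqref{eq:LY} persists.

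Part (a) follows by passing to the limit, using superadditivity of $\|b\|^p_{p,[r,t]}$ for the last claim. Part (b) is clear for step functions $b$, and it extends by \eqref{eq:LY} for $(p',q)$. Part (c) follows from \eqref{eq:LY} for $(p',q')$.
\end{proof}

Now let $X=Y+B$, where $Y$ is a semimartingale, and where $B=0$ in case (A1), while $B$ is adapted, càdlàg and of locally finite $p$-variation in case (A2). Call $K$ \emph{admissible} if it is adapted, left-continuous with right limits and, in case (A2), of locally finite $q$-variation. Put $\int K\diff X:=\int K\diff Y+\int K\diff B$.

\begin{lemma}\label{lem:calc}
Let $K$ be admissible, and put $L:=\int_0^\bullet K\diff X$.
\begin{enumerate}[(a)]
\item Let admissible processes $K^j$ converge pointwise to $K$. Suppose that they are dominated by an adapted left-continuous process with right limits and that, in case {\rm(A2)}, their $q$-variations are locally bounded uniformly in $j$. Then $\int K^j\diff X\to L$ ucp. In particular, $L$ is the ucp limit of left-point Riemann sums along dyadic partitions. Moreover, $L$ is a process of the same type as $X$, $\Delta L=K\Delta X$, and $\int K'\diff L=\int K'K\diff X$ for admissible $K'$.
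\item Almost surely, the following hold for all $r<t$.
\begin{enumerate}
\item[{\rm(L1)}] If $X$ has finite variation on $[r,t]$, then $L_t-L_r$ is the Stieltjes integral of $K$ over $(r,t]$.
\item[{\rm(L2)}] If $K=0$ on $(r,t]$, then $L_t=L_r$.
\end{enumerate}
\item Let $H$ be adapted and càdlàg, with $H_-$ admissible. Let $(\rho_t)$ be a right-continuous, non-decreasing, unbounded family of finite stopping times. Put $H':=H\circ\rho$, $H'_{0-}:=0$ and $\lambda_u:=\inf\{t:\rho_t\ge u\}$. Then $Y\circ\rho$ is a semimartingale for $(\mathcal F_{\rho_t})$, the process $u\mapsto H'_{\lambda_u-}$ is admissible, and
\[
\int_0^tH'_{s-}\diff(X\circ\rho)_s=\int_0^{\rho_t}H'_{\lambda_u-}\diff X_u .
\]
If $\rho$ is a clock, then $H'_{\lambda_u-}=H_{u-}$ for $u>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Combine dominated convergence for Itô integrals \cite[Thm.~I.4.31]{JS} with Lemma~\ref{lem:young}. For the Riemann sums, take $K^j:=\sum_iK_{t_i}\ind_{(t_i,t_{i+1}]}$ with $t_i=i2^{-j}$. When $K=H_-$ for a càdlàg $H$, one may equally use the values $H_{t_i}$. Associativity is clear for step processes $K'$, and follows in general by the same approximation.

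(b) Along a subsequence, the Riemann sums $\int K^j\diff X$ converge to $L$ locally uniformly, almost surely. Fix such a sample point. Rule (L1) is then bounded convergence for Stieltjes integrals. In the situation of (L2), choose $i$ with $t_i\le r<t_{i+1}$. The increment of the Riemann sum over $(r,t]$ is $K_{t_i}(X_{t_{i+1}\wedge t}-X_r)$, which tends to zero by right-continuity.

(c) The semimartingale property is Lemma~\ref{lem:UT}(c) for a constant sequence. The dyadic Riemann sums of the left-hand side equal
\[
\int_0^{\rho_t}K^j\diff X,\qquad K^j:=\sum_iH'_{t_i}\ind_{(\rho_{t_i},\rho_{t_{i+1}}]} .
\]
We have $\rho_{t_i}<u\le\rho_{t_{i+1}}$ if and only if $t_i<\lambda_u\le t_{i+1}$. Hence $K^j_u\to H'_{\lambda_u-}$, and this limit is admissible. Moreover, $|K^j_u|\le\sup_{v<u}|H_v|$, and in case (A2) $\|K^j\|_{q,U}\le|H|^*_U+\|H\|_{q,U}$. So (a) applies. Finally, if $\rho$ is a clock, then $\rho_t$ increases to $u$, while staying below $u$, as $t\uparrow\lambda_u$. This gives $H'_{\lambda_u-}=H_{u-}$.
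\end{proof}

\end{document}
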